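\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Te}{Theorem}[section]
\newtheorem{Po}[Te]{Proposition}
\newtheorem{Lm}[Te]{Lemma}
\newtheorem{Df}[Te]{Definition}
\newtheorem{Rk}[Te]{Remark}
\newtheorem{Ex}[Te]{Example}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\ \rule{2mm}{2mm}\medskip}
\numberwithin{equation}{section}
\newcommand{\Ext}{\underline{\mathrm{Ext}}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\hdet}{\mathrm{hdet}}

\begin{document}

\title{\bf Poincar\'e duality and the Gorenstein property for graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger and Marconnet established a Poincar\'e duality in Hochschild theory for algebras which are $N$-Koszul, AS-Gorenstein and of finite global dimension. We show that for $N\geq 3$ the AS-Gorenstein hypothesis can be removed if the algebra is left or right noetherian, and we settle a conjecture of Kabbaj along the way. If the other two hypotheses are removed instead, the duality persists for Ext-finite algebras and bimodules of finite flat dimension. Its twisting automorphism always has homological determinant $1$, as conjectured by Reyes, Rogalski and Zhang.
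\end{abstract}

\section{Introduction}

A noncommutative analogue of a polynomial algebra is expected to satisfy the duality of Van den Bergh~\cite{vdb2} between Hochschild cohomology and homology. Berger and Marconnet (\cite{bm}, Theorem 1.3) proved that
\begin{equation}\label{dual}
HH^{i}(A,M)\cong HH_{D-i}(A,\,{}_{\mu}M)
\end{equation}
for every bimodule $M$, under three hypotheses: $A$ is $N$-Koszul, AS-Gorenstein, and of finite global dimension $D$. They also computed the twisting automorphism $\mu$ from the Yoneda algebra $E(A)$. In this article we remove the second hypothesis for noetherian algebras when $N\geq 3$, and we extend the duality to AS-Gorenstein algebras which satisfy neither the first nor the third.

Several extensions are known. In finite global dimension, (\ref{dual}) holds for some $\mu$ without Koszulity, by Yekutieli and Zhang~\cite{yz}; see Lemma 1.2 of~\cite{rrz1}, and~\cite{rr} for non-connected algebras. Reyes, Rogalski and Zhang~\cite{rrz2} extended the computation of $\mu$ from $E(A)$ to the algebras of this class which are noetherian. In infinite global dimension, $\mu$ is still defined for noetherian AS-Gorenstein algebras, through dualizing complexes~\cite{vdb1,rrz1}. As for the AS-Gorenstein property, it follows from noetherianity in global dimension three (Stephenson and Zhang~\cite{sz2}), but Rogalski and Sierra~\cite{rs} found noetherian quadratic Koszul algebras of global dimension four for which it fails.

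In the whole text $k$ is an arbitrary field, and graded algebras are connected with finite-dimensional components. We call $A$ \emph{Ext-finite} if each $\Tor_i^A(k,k)$ is finite-dimensional. This is the case if $A$ is $N$-Koszul, or noetherian on one side. We say that $A$ has \emph{subexponential growth} if its Hilbert series $h_A(t)$ converges for $|t|<1$.

The article is arranged as follows. In Section 2, the Schwarz lemma on the sphere minus the $N$-th roots of unity bounds the growth of an $N$-Koszul algebra of finite global dimension from below. Two borderline cases are excluded by means of theta series. Only cubic algebras on two generators remain, and they are treated in Section 3. The outcome is the following.

\begin{Te}\label{T1}
Let $A$ be $N$-Koszul with $N\geq 3$ and $\dim A_1\geq 2$, of finite global dimension and subexponential growth. Then $N=3$, and the minimal resolution of $k$ has the form
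$$0\to A(-4)\to A(-3)^2\to A(-1)^2\to A\to k\to 0 .$$
Moreover exactly one of the following holds.

(i) $A$ is AS-Gorenstein, hence is a cubic regular algebra of dimension three in the sense of Artin and Schelter~\cite{as}.

(ii) The relations of $A$ are $u\otimes s$ and $s\otimes v$ for some $u,v\in A_1$ and $s\in A_1^{\otimes 2}$. The algebra $A$ is not a domain, and it is neither left nor right noetherian.
\end{Te}

Kabbaj (\cite{ka}, Conjecture 1.3) conjectured that (i) holds when $h_A$ is the Hilbert series of a weighted polynomial ring. Under that assumption he proved that $N$ is prime and that $D\geq (2^N-4)/N+1$. Nakamura~\cite{na} obtained $N=D=3$ if in addition the pole of $h_A$ at $1$ has order greater than $(21D+1)/22$. Theorem~\ref{T1} gives $N=D=3$ with neither assumption. It proves the whole conjecture for domains, for noetherian algebras and for AS-Gorenstein algebras. Some such proviso is needed, because case (ii) occurs (Example~\ref{mono}).

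In Section 4, the automorphism $\mu$ is constructed for any AS-Gorenstein algebra. Denoting by $\hdet$ the homological determinant~\cite{jz}, we prove:

\begin{Te}\label{T2}
For every AS-Gorenstein graded algebra, $\hdet(\mu)=1$.
\end{Te}

For noetherian algebras this is Conjecture 6.4 of~\cite{rrz1}. It was proved in~\cite{rrz2} for noetherian algebras admitting a nonzero perfect complex with finite-dimensional cohomology, and by Mori and Smith~\cite{ms} for $N$-Koszul algebras of finite global dimension. Our proof uses neither noetherianity nor finiteness of the injective dimension.

In Section 5 we arrive at the main result.

\begin{Te}\label{T3}
Let $A$ be an Ext-finite graded algebra. Assume one of the following.

(a) $A$ is AS-Gorenstein of dimension $D$, its global dimension being arbitrary.

(b) $A$ is $N$-Koszul with $N\geq 3$, of finite global dimension $D$, and left or right noetherian.

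\noindent Then there is a graded automorphism $\mu$ with $\hdet(\mu)=1$ such that (\ref{dual}) holds, naturally in $M$, for all bimodules $M$ of finite flat dimension. It holds for all bimodules if and only if the global dimension is finite. In that case the Nakayama automorphism $\nu$ of the Frobenius algebra $E(A)$ is given by
$$\nu=(-1)^{i(D+1)}\mu^{*}\quad\mbox{on } E(A)_i,\ 0\leq i\leq D .$$
\end{Te}

Here $\mu^*$ is the pull-back by $\mu$. For $N$-Koszul algebras of finite global dimension, case (a) and the formula for $i=1$ are the theorem of Berger and Marconnet. Compared with the later work quoted above, the new points are case (b), the identity $\hdet(\mu)=1$ in general, and the absence of any noetherian hypothesis in case (a) and in the formula for $\nu$. The article ends with examples which delimit the hypotheses.

\section{Growth of generalized Koszul algebras}

Let $V$ be a vector space of finite dimension $m$, let $N\geq3$, and let $A$ be the quotient of the tensor algebra of $V$ by the ideal generated by a subspace $R$ of $V^{\otimes N}$. Tensor signs are omitted in Sections 2 and 3. Put $n(2j)=Nj$, $n(2j+1)=Nj+1$, and $W_j=\bigcap_{a+b+N=j}V^aRV^b$, with $W_j=V^j$ for $j<N$. The algebra $A$ is \emph{$N$-Koszul}~\cite{be} if each $\Tor_i^A(k,k)$ is concentrated in degree $n(i)$. The minimal resolution of $k$ then has terms $A\otimes W_{n(i)}$ (\cite{bm}, Theorem 2.4).

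Suppose that $A$ is $N$-Koszul of finite global dimension $D$, and set $\beta_i=\dim W_{n(i)}$. Then $h_A=1/p_A$, where
$$p_A(t)=\sum_{i=0}^{D}(-1)^i\beta_i\,t^{n(i)} .$$
The only feature of $p_A$ used in this section is that it has the form
\begin{equation}\label{form}
p(t)=P(t^N)-tQ(t^N),\qquad P,Q\in\mathbf{Z}[[t]],\quad P(0)=1,\quad Q(0)=m .
\end{equation}
A series (\ref{form}) will be said to be of \emph{type} $(N,m)$. We attach to it
$$\psi_p(t)=tQ(t^N)/P(t^N)=mt+\cdots\ \in\mathbf{Z}[[t]] .$$
For $\omega^N=1$ one has
\begin{equation}\label{ratio}
\frac{p(\omega t)}{p(t)}=\frac{1-\omega\psi_p(t)}{1-\psi_p(t)}\,.
\end{equation}

Let $X_N$ be the Riemann sphere minus the $N$-th roots of unity. As $N\geq3$, it has a universal covering $\pi:\{|w|<\gamma_N\}\to X_N$ with $\pi(0)=0$ and $\pi'(0)=1$. The radius $\gamma_N$ is given by the classical theory of Schwarz triangle functions (\cite{ne}, Chapters V and VI; see also~\cite{krs}). With $F$ the hypergeometric function, consider
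$$S(z)=z\,\frac{F(\frac12,\frac12+\frac1N;1+\frac1N;z^N)}{F(\frac12,\frac12-\frac1N;1-\frac1N;z^N)}\,.$$
In the variable $z^N$, this is a quotient of solutions of a hypergeometric equation with exponent differences $1/N,0,1/N$ at $0,1,\infty$. So $S$ maps the sector $0<\arg z<\pi/N$ onto a circular triangle with angles $\pi/N,0,\pi/N$, having two straight sides through $0$. The successive reflections of this triangle tile the disc centred at $0$ whose boundary contains the cusp $S(1^-)$, and $S^{-1}$ extends by reflection to $\pi$. Since $F(a,b;a+b;x)$ is equivalent to $-\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\log(1-x)$ as $x\to1^-$, we find
$$\gamma_N=S(1^-)=\frac{\Gamma(1+\frac1N)\,\Gamma(\frac12-\frac1N)}{\Gamma(1-\frac1N)\,\Gamma(\frac12+\frac1N)}\,.$$
The logarithmic derivative of this expression with respect to $1/N$ is positive, because $\Gamma'/\Gamma$ is increasing. Hence $\gamma_N$ decreases with $N$. The first values are
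$$\gamma_3=3.251\ldots,\qquad \gamma_4=2.188\ldots,\qquad \gamma_5=1.817\ldots$$

The next proof is that of Landau's theorem on omitted values. The uniformization of the complement of the roots of unity was applied to integral power series, for another purpose, by Calegari, Dimitrov and Tang~\cite{cdt}.

\begin{Po}\label{landau}
If a series $p$ of type $(N,m)$ converges and has no zero for $|t|<\rho$, then $m\rho\leq\gamma_N$. In particular $\limsup_j(\dim A_j)^{1/j}\geq m/\gamma_N$.
\end{Po}
\begin{proof}
The function $\psi_p$ is meromorphic for $|t|<\rho$. If $\psi_p(t_0)=\omega$ with $\omega^N=1$, then $t_0Q(t_0^N)=\omega P(t_0^N)$, that is, $p(\omega^{-1}t_0)=0$. Thus $\psi_p$ takes its values in $X_N$. It lifts through $\pi$ to a holomorphic function $\tilde\psi_p=mt+\cdots$ bounded by $\gamma_N$, and the Schwarz lemma applies. For the last assertion, $p_A$ has no zero in the disc of convergence of $h_A$.
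\end{proof}

Call $p$ \emph{admissible} if it converges and has no zero for $|t|<1$. By Proposition~\ref{landau}, an admissible series with $m\geq2$ has type $(3,2)$, $(3,3)$ or $(4,2)$. The last two types are so close to the bound that they are rigid.

\begin{Lm}\label{rigid}
Let $p$ and $q$ be admissible series, both of type $(3,3)$ or both of type $(4,2)$. Then $\psi_p=\psi_q$.
\end{Lm}
\begin{proof}
If $\sum c_jt^j$ is bounded by $1$ on the unit disc, then $|c_j|\leq1-|c_0|^2$ for $j\geq1$. This is Wiener's inequality; it is the Schwarz--Pick inequality for $\sum_i c_{ij}t^i$, which is bounded by $1$ by averaging over the $j$-th roots of unity. Apply it to $\tilde\psi_p(t)/(\gamma_Nt)$. The coefficients of $\tilde\psi_p$ in degrees $\geq2$ have modulus at most $\gamma_N-m^2/\gamma_N$. This number is less than $1/2$, since $\gamma_3<3.26$ and $\gamma_4<2.2$. The same holds for $q$, so all the coefficients of $\tilde\psi_p-\tilde\psi_q$ have modulus less than $1$.

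On the other hand, $\pi'(0)=1$ gives $\psi_p-\psi_q=(\tilde\psi_p-\tilde\psi_q)(1+O(t))$. The first nonzero coefficient of $\psi_p-\psi_q$, if there were one, would be an integer of modulus less than $1$.
\end{proof}

\begin{Po}\label{poly}
An admissible polynomial with $m\geq2$ has type $(3,2)$.
\end{Po}
\begin{proof}
Let $p$ be an admissible polynomial of type $(3,3)$. By Jacobi's identity,
$$q(t)=\prod_{j\geq1}(1-t^j)^3=\sum_{j\geq0}(-1)^j(2j+1)\,t^{j(j+1)/2}.$$
Triangular numbers are congruent to $0$ or $1$ modulo $3$, so $q$ is admissible of type $(3,3)$. Let $\omega=e^{2i\pi/3}$, and note that $|1-\omega^{\pm1}x|\geq1$ for $x\geq0$. Lemma~\ref{rigid} and (\ref{ratio}) give, for $0<t<1$,
$$\left|\frac{p(\omega t)}{p(t)}\right|=\left|\frac{q(\omega t)}{q(t)}\right|\geq\prod_{3\nmid j}(1-t^j)^{-3}.$$
As $t\to1$, the right-hand side grows faster than every power of $(1-t)^{-1}$. This is impossible for a rational function.

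For type $(4,2)$, use Gauss's identity
$$q(t)=\prod_{j\geq1}\frac{1-t^j}{1+t^j}=1+2\sum_{j\geq1}(-1)^jt^{j^2}.$$
Squares are congruent to $0$ or $1$ modulo $4$, so $q$ is admissible of type $(4,2)$. An admissible polynomial $p$ of this type would satisfy
$$\frac{p(-t)}{p(t)}=\frac{q(-t)}{q(t)}=\prod_{j\ \mathrm{odd}}\left(\frac{1+t^j}{1-t^j}\right)^2,$$
which is impossible for the same reason.
\end{proof}

\section{Cubic Koszul algebras on two generators}

We now fix an algebra $A$ satisfying the hypotheses of Theorem~\ref{T1}. The polynomial $p_A$ is admissible, so $N=3$ and $\dim V=2$ by Proposition~\ref{poly}. Put $a_j=\dim A_j$. Finiteness of $D$ has two consequences:
\begin{equation}\label{two}
v^3\notin R\ \mbox{ for } 0\neq v\in V,\qquad\quad sV\not\subseteq R\ \mbox{ for } 0\neq s\in V^2 .
\end{equation}
Indeed, $v^3\in R$ would give $v^j\in W_j$ for all $j$. If $sV\subseteq R$, then $s$ is a nonzero element of $A$ with $sA_{\geq1}=0$. So $s\otimes W_{n(D)}$ would be killed by the last differential of the minimal resolution, which is injective.

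Our first aim is to show that $D=3$. Extension of scalars preserves the hypotheses and the numbers $a_j$, $\beta_i$, so we take $k$ algebraically closed until Proposition~\ref{three}. Given a basis $x<y$ of $V$, a word is \emph{normal} if it is not, in $A$, a linear combination of lexicographically smaller words of the same length. The normal words form a basis of $A$, and their factors are normal.

\begin{Lm}\label{sym}
$D$ is odd, $D\geq3$, $\beta_i=\beta_{D-i}$ for $0\leq i\leq D$, and $a_j\geq j+1$ for $j\geq0$.
\end{Lm}
\begin{proof}
The roots of $p_A$ have modulus $\geq1$, and the product of these moduli is $1/\beta_D$. So $\beta_D=1$ and the roots lie on the unit circle. They are roots of unity by Kronecker's theorem, and $t^{n(D)}p_A(1/t)=\pm p_A(t)$. As in~\cite{ka}, it follows that $\beta_i=\beta_{D-i}$ and $n(D)-n(D-1)=1$, so $D$ is odd. Since $\beta_1=2$, we have $D\neq1$.

Suppose $a_j\leq j$ for some $j\geq1$. By Bergman's lemma (\cite{kl}, Lemma 2.4), a set of words closed under factors and having at most $j$ words of length $j$ has a bounded number of words of each length. So the sequence $(a_i)$ is bounded, and the roots of $p_A$ are simple. Then $p_A$ divides some $1-t^e$, and $(a_i)_{i\geq0}$ is periodic. No $a_i$ vanishes, since $A$ is generated in degree one. As $a_1=2$, the mean value of the $a_i$ exceeds $1$. But this mean value is $\lim_{t\to1}(1-t)h_A(t)=-1/p_A'(1)$, and $p_A'(1)$ is an integer.
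\end{proof}

\begin{Lm}\label{dimR}
$\dim R\leq3$.
\end{Lm}
\begin{proof}
Since $a_3\geq4$, we have $\beta_2=\dim R\leq4$. Assume $\beta_2=4$. The relation $p_Ah_A=1$ gives $a_3=4$, $a_4=\beta_3$ and $a_5=4a_4-16$. From $a_5\geq6$ we get $a_4\geq6$.

For $0\neq x\in V$, the space $Vxx+xVx+xxV$ has dimension $4$. As $x$ varies, these spaces sweep out a closed subvariety of dimension $4$ of $\mathbf{P}(V^3)=\mathbf{P}^7$, which must meet $\mathbf{P}(R)=\mathbf{P}^3$. So there is a basis $x<y$ such that the words of $Z_0=\{xxx,xxy,xyx,yxx\}$ are linearly dependent in $A$. Let $Z$ be the set of the four normal words of length $3$. Then $Z\neq Z_0$, and $xxx\in Z$ by (\ref{two}).

For a word $c$ of length $2$, let $l_c$ (resp. $r_c$) be the number of words of $Z$ ending (resp. beginning) with $c$. Then $l_c,r_c\leq2$, $\sum(l_c+r_c)=8$, and $\sum l_cr_c\geq a_4\geq6$. Unless $l_c=r_c=2$, one has $l_cr_c\leq\frac23(l_c+r_c)$. Hence $l_c=r_c=2$ for some $c$, that is, $Z$ contains $xc,yc,cx,cy$. For $c=xy$ or $yx$, these are four words different from $xxx$, which is impossible. For $c=yy$, we get $Z=\{xxx,xyy,yyx,yyy\}$ and $\sum l_cr_c=5$. For $c=xx$, the fourth word of $Z$ is $xyy$, $yxy$, $yyx$ or $yyy$, and $\sum l_cr_c$ is respectively $5,4,5,5$. Each case is contradictory.
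\end{proof}

\begin{Lm}\label{regular}
There is a nonzero $v\in V$ such that $W_4\cap V^3v=0$.
\end{Lm}
\begin{proof}
Suppose not. For each line $kv$ of $V$, choose $0\neq r_v\in R$ with $r_vv\in W_4$, and put $S_v=\{s\in V^2\,;\ sv\in R\}$. Since $r_vv\in VR$, we have $r_v\in VS_v$, so $S_v\neq0$. For distinct lines, $S_vv\cap S_{v'}v'=0$, and $S_v\cap S_{v'}=0$ by (\ref{two}). Lemma~\ref{dimR} then shows that $\dim S_v=1$ for all lines but at most one, which we discard. Thus $S_v=ks_v$ and $r_v=u_vs_v$ with $u_v\in V$, the $s_v$ being pairwise non-proportional.

View the $s_vv$ as tensors of rank one in $V^2\otimes V$. A combination of two of them with nonzero coefficients has rank two. So any three of them, say $s_iv_i$ for $i=1,2,3$, are independent and form a basis of $R$. A fourth one equals $\sum c_is_iv_i$ with all $c_i\neq0$, and this would have rank two if $s_1,s_2,s_3$ were independent. Hence $s_1,s_2,s_3$ span a plane $S$. We have $R\subseteq SV$, so $S$ contains all the $s_v$.

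Now use $u_vs_v\in SV$. If $s_v$ had rank two in $V\otimes V$, we would get $u_vV=S$, which contradicts $s_v\in S$. So $s_v=y_vz_v$ with $y_v,z_v\in V$, and $u_vy_v\in S$. A plane of $V^2$ containing three non-proportional tensors of rank one is of the form $zV$ or $Vz$. If $S=zV$, each $u_v$ is proportional to $z$, so $z^3\in zS\subseteq R$, contrary to (\ref{two}). If $S=Vz$, both $y_v$ and $z_v$ are proportional to $z$, so the $s_v$ are proportional to each other, a contradiction again.
\end{proof}

The next lemma is modelled on the flat extension argument for moment matrices~\cite{cf}.

\begin{Lm}\label{flat}
Let $B$ be a graded algebra generated in degree one, with cubic relations. Let $z\in B_1$ be such that right multiplication by $z$ is a bijection $B_j\to B_{j+1}$, and suppose $1\leq\dim B_j\leq j-1$. Then $z$ is not nilpotent.
\end{Lm}
\begin{proof}
Let $T$ be the tensor algebra of $B_1$. Make $M=B_j$ a left $T$-module by the rule $(a\cdot b)z=ab$ for $a\in B_1$, $b\in M$. Put $e=z^j$. By induction on $i$, we have $f\cdot e=fz^{j-i}$ for $f\in T_i$, $i\leq j$. Consequently
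\begin{equation}\label{fe}
(f\cdot e)z=fz^{j+1-i}\qquad\mbox{for } f\in T_i,\ i\leq j+1 .
\end{equation}
Since $z\cdot e=e$, the spaces $M_i=T_i\cdot e$ increase with $i$. One has $M_j=M$, so $e\neq0$. As $M_{i+1}=T_1\cdot M_i$, the chain increases strictly until it reaches $M$. Therefore $M_{j-2}=M$. If $r$ is a cubic relation and $g\in T_{j-2}$, then $rg\cdot e=0$ by (\ref{fe}). So $M$ is a $B$-module, in which $z$ fixes the nonzero vector $e$.
\end{proof}

\begin{Po}\label{three}
$D=3$ and $(\beta_0,\beta_1,\beta_2,\beta_3)=(1,2,2,1)$.
\end{Po}
\begin{proof}
Let $B=A^!$ be the algebra on $V^*$ with relations $R^{\perp}$. Then $B_j=W_j^*$, so $B$ is finite-dimensional. Take $v$ as in Lemma~\ref{regular}, and $z\in V^*$ with kernel $kv$. Right multiplication by $z$ from $B_j$ to $B_{j+1}$ is the transpose of a map with kernel $W_{j+1}\cap V^jv$, so it is surjective for $j\geq3$.

Suppose $D\geq5$. Then $n(D-1)\geq6$, and Lemmas~\ref{sym} and~\ref{dimR} give
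$$3\geq\dim B_3\geq\dim B_4\geq\dim B_5\geq\dim B_6\geq\beta_{D-1}=2 .$$
So $\dim B_j=\dim B_{j+1}$ for $j=4$ or $j=5$. By Lemma~\ref{flat}, $z$ is not nilpotent, which is absurd. Lemma~\ref{sym} completes the proof.
\end{proof}

We return to an arbitrary field and finish the proof of Theorem~\ref{T1}. Let $w$ span $W_4=RV\cap VR$. The Yoneda products $E(A)_2\times E(A)_1\to E(A)_3$ and $E(A)_1\times E(A)_2\to E(A)_3$ are given by evaluation on $w$, and $A$ is AS-Gorenstein if and only if $E(A)$ is Frobenius (\cite{bm}, Proposition 3.1 and Theorem 1.2). So (i) holds if and only if $w$ has rank two both in $R\otimes V$ and in $V\otimes R$.

Assume that (i) fails, say $w\in Rv$, the other case being symmetric. If $w$ had rank two in $V\otimes R$, we would obtain successively $R\subseteq V^2v$, $w\in V^2v^2$ and $R=Vv^2$, contrary to (\ref{two}). Therefore $w=usv$ with $u\in V$, $s\in V^2$, and $us,sv\in R$. These two relations are independent, since otherwise both are multiples of $u^3$. So they span $R$, and $A$ is not a domain.

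Let $T$ be the tensor algebra of $V$, $J=TsT$, and $\bar A=T/J$, a quotient of $A$. Over the algebraic closure of $k$, there is a basis $x<y$ in which $s$ has no term $yy$. We have $s\notin kxx$, because $\bar A$ has subexponential growth. So the leading word of $s$ is $xy$ or $yx$. It does not overlap itself, whence $h_{\bar A}=(1-t)^{-2}$. The right $\bar A$-module $J/VJ$ has Hilbert series
$$(1-2t)(h_T-h_{\bar A})=t^2/(1-t)^2 .$$
Let $I$ be the image of $J$ in $A$. Then $I/A_{\geq1}I$ is the quotient of $J/VJ$ by the cyclic submodule generated by $sv$. In each degree $j\geq2$, its dimension is at least $(j-1)-(j-2)=1$. So $I$ is not finitely generated as a left ideal, nor as a right ideal by symmetry. Theorem~\ref{T1} is proved.

\begin{Ex}\label{mono}\rm
Let $A=k\langle x,y\rangle/(x^2y,xy^2)$. The only overlap of the relations is $x^2y^2$, and it cannot be prolonged. Anick's resolution~\cite{an} thus has the form displayed in Theorem~\ref{T1}. So $A$ is $3$-Koszul of global dimension three, with $h_A=(1-t)^{-2}(1-t^2)^{-1}$. It falls under (ii), with $s=xy$. It is one of the non-noetherian down-up algebras of~\cite{kmp}.
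\end{Ex}

\section{AS-Gorenstein algebras}

Koszulity and generation in degree one are no longer assumed. We write $A^{\circ}$ for the opposite algebra, $A^e=A\otimes A^{\circ}$, $A_+=A_{\geq1}$, and $\Hom$, $\Ext$ for the graded functors. The bimodule ${}_{\mu}M$ is $M$ with left action $(a,x)\mapsto\mu(a)x$.

\begin{Df}
A graded algebra $A$ is AS-Gorenstein of dimension $D$ if $\Ext^i_A(k,A)$ and $\Ext^i_{A^{\circ}}(k,A)$ vanish for $i\neq D$ and are one-dimensional for $i=D$.
\end{Df}

This is weaker than the usual definition, which also requires finite injective dimension. If the global dimension is finite, one side suffices, $A$ is Ext-finite, and $D$ is the global dimension (\cite{sz1}, Proposition 3.1). So the definition agrees with that of~\cite{bm} in this case.

Let $A$ be AS-Gorenstein of dimension $D$. Let $\mathcal{B}$ be the bar resolution of the bimodule $A$, with terms $A\otimes A_+^{\otimes i}\otimes A$, and put $L(M)=\Hom_{A^e}(\mathcal{B},M)$. The complex $L(A\otimes k)$ computes $\Ext_A(k,A)$. The complex $L=L(A\otimes A)$ is formed with the outer structure of $A\otimes A$. It is a complex of bimodules for the inner structure $a*(x\otimes y)*b=xb\otimes ay$. For noetherian algebras of finite injective dimension, the next result is known (\cite{vdb1}; \cite{rrz1}, Lemma 3.5).

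\begin{Po}\label{U}
$H^i(L)=0$ for $i\neq D$. The bimodule $U=H^D(L)$ is free on each side on one homogeneous element $u$, whose image in $\Ext^D_A(k,A)$ is nonzero.
\end{Po}
\begin{proof}
Put $L_j=L(A\otimes A/A_{\geq j})$. There are exact sequences of complexes
$$0\to A_j\otimes L(A\otimes k)\to L_{j+1}\to L_j\to0 .$$
By induction, $L_j$ has cohomology only in degree $D$, and the transition maps are surjective in cohomology. Choose compatible homogeneous classes $u_j\in H^D(L_j)$ with $u_1\neq0$. For $a\in A_j$, the class $au_{j+1}$ is the image of $a\otimes u_1$. So $H^D(L_j)$ is a free left $A/A_{\geq j}$-module with basis $u_j$, by induction again.

In each internal degree, $L$ is the inverse limit of the $L_j$. The transition maps are surjective on the complexes and on their cohomology, so cohomology commutes with this limit. This gives the vanishing, and shows that $U$ is left free on $u=(u_j)$. By symmetry $U$ is right free on one homogeneous element. That element spans the lowest component of $U$, so it is a multiple of $u$.
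\end{proof}

The rule $au=u\mu(a)$ now defines a graded automorphism $\mu$ of $A$, and $U\cong{}_{\mu}A$ up to a shift. We follow the convention of~\cite{bm}; the Nakayama automorphism of~\cite{rrz1} is $\mu^{-1}$.

Any graded automorphism $g$ of $A$ acts on $L$ by transport of structure, and $g(u)=\chi(g)u$ for some scalar $\chi(g)$. By Proposition~\ref{U}, $g$ acts on the line $\Ext^D_A(k,A)$ by the same scalar. The \emph{homological determinant} is $\hdet(g)=\chi(g)^{-1}$. In the setting of~\cite{jz} this line is the socle of the top local cohomology module, and we recover the definition given there.

We have to prove $\chi(\mu)=1$. An automorphism acts trivially on the Hochschild homology twisted by it, a fact exploited for homologically smooth algebras by Goodman and Kr\"ahmer~\cite{gk}. In infinite global dimension we have no fundamental class to which this could be applied. So we replace the bimodule $A$ by a complex $G$ which is idempotent for the tensor product.

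Let $C$ be the graded dual bimodule of $A$. For $M=A$ or $k$, identify $A\otimes M$ with $\Hom_k(C,M)$ by sending $x\otimes y$ to the map $c\mapsto c(x)y$. Adjunction gives $L(A\otimes M)=\Hom_{A^{\circ}}(C\otimes_A\mathcal{B},M)$. Hence $\Ext^i_{A^{\circ}}(C,M)=0$ for $i\neq D$, and
\begin{equation}\label{extC}
\Ext^D_{A^{\circ}}(C,A)=U,\qquad\Ext^D_{A^{\circ}}(C,k)=\Ext^D_A(k,A).
\end{equation}
In the first equality the inner structure corresponds to $(a\varphi b)(c)=a\varphi(bc)$. The spectral sequence
$$\Ext^i_{A^e}\big(A,\Ext^j_{A^{\circ}}({}_{\mu}C,A)\big)\Longrightarrow\Ext^{i+j}_{A^e}({}_{\mu}C,A)$$
has a single row. So forgetting the left action yields an isomorphism
\begin{equation}\label{centre}
\Ext^D_{A^e}({}_{\mu}C,A)\cong\{x\in U\,;\ ax=x\mu(a)\mbox{ for all }a\in A\},
\end{equation}
which commutes with the action of $\mu$. The right-hand side contains $u$.

Let $G$ be the free bimodule resolution ${}_{\mu}(\mathcal{B}\otimes_AC\otimes_A\mathcal{B})$ of ${}_{\mu}C$, placed in cohomological degrees $\leq D$. Through (\ref{centre}), $u$ is represented by a morphism of complexes of bimodules $\eta:G\to A$ which is not null-homotopic. We shift the internal grading of $G$ so that $\eta$ has degree $0$. Consider the two morphisms from $G\otimes_AG$ to $G$ given by
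$$\eta_l(x\otimes y)=\eta(x)y,\qquad\eta_r(x\otimes y)=x\eta(y).$$

\begin{Lm}\label{idem}
$\eta_l$ and $\eta_r$ are homotopic, and they are homotopy equivalences of complexes of bimodules.
\end{Lm}
\begin{proof}
The graded dual of $G\otimes_Ak$ is $\Hom_{A^{\circ}}(G,k)$. By (\ref{extC}) and Proposition~\ref{U}, its cohomology is one-dimensional and is spanned by the class of $G\stackrel{\eta}{\to}A\to k$. So $\eta\otimes1:G\otimes_AM\to M$ is a quasi-isomorphism for $M=k$. By induction on the dimension, it is one for any finite-dimensional graded left module. It is then one for ${}_{\mu}C$, which is an increasing union of such modules. Since $G\otimes_A-$ preserves quasi-isomorphisms, $\eta_l$ is a quasi-isomorphism. Its source and target are complexes of free bimodules bounded above, so it is a homotopy equivalence.

The homotopy classes of degree $0$ endomorphisms of $G$ are the degree $0$ bimodule endomorphisms of $C$, which are scalars. Hence $\eta_r$ is homotopic to $\lambda\eta_l$ for some $\lambda\in k$. But $\eta\eta_r=\eta\eta_l$, and this map is not null-homotopic. Thus $\lambda=1$.
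\end{proof}

We can now prove Theorem~\ref{T2}. Put $\sigma=\mu^{-1}$. It acts on $G$ by transport of structure, and $\sigma(axb)=\sigma(a)\sigma(x)\sigma(b)$ because $\sigma$ commutes with $\mu$. The bimodule morphism $\eta'=\sigma^{-1}\eta\sigma$ represents $\mu(u)$, so it is homotopic to $\chi(\mu)\eta$.

For a complex of bimodules $X$, denote by $X_{\natural}$ its quotient by the span of the elements $xa-\sigma(a)x$. This construction preserves homotopies, and $\sigma$ acts on $G_{\natural}$. The rotation
$$\theta(x\otimes y)=(-1)^{|x||y|}\,\sigma(y)\otimes x,$$
where $|\cdot|$ is the cohomological degree, is a well-defined endomorphism of the complex $(G\otimes_AG)_{\natural}$. Indeed, up to sign it sends $xa\otimes y-x\otimes ay$ to $\sigma(y)\otimes xa-\sigma(a)\sigma(y)\otimes x$, and it sends $x\otimes ya-\sigma(a)x\otimes y$ to $\sigma(y)\sigma(a)\otimes x-\sigma(y)\otimes\sigma(a)x$. Since $\eta$ vanishes outside cohomological degree $0$, no sign occurs in the following equalities in $G_{\natural}$:
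\begin{align*}
\eta_l\theta(x\otimes y)&=\eta(\sigma y)\,x=\sigma(\eta'y)\,x=x\,\eta'(y),\\
\eta_r\theta(x\otimes y)&=\sigma(y)\,\eta(x)=\sigma(\eta x)\,\sigma(y)=\sigma\eta_l(x\otimes y).
\end{align*}
Pass to cohomology. By Lemma~\ref{idem}, $\eta_l$ and $\eta_r$ induce the same isomorphism $e:H((G\otimes_AG)_{\natural})\to H(G_{\natural})$. The first line gives $e\theta=\chi(\mu)e$, and the second gives $e\theta=\sigma e$. Therefore $\sigma$ acts on $H(G_{\natural})$ as the scalar $\chi(\mu)$.

Finally, $H^D(G_{\natural})=({}_{\mu}C)_{\natural}$ is the quotient of $C$ by the commutators $ca-ac$. These linear forms vanish at $1$, so the augmentation of $A$ has a nonzero class in this quotient. That class is fixed by $\sigma$. Hence $\chi(\mu)=1$, and Theorem~\ref{T2} is proved.

\section{Poincar\'e duality}

This section contains the proof of Theorem~\ref{T3}. We first reduce (b) to (a). A left or right noetherian graded algebra has subexponential growth~\cite{sz1}. So if $A$ satisfies (b) and $\dim A_1\geq2$, it is AS-Gorenstein by Theorem~\ref{T1}. If $\dim A_1\leq1$, finite global dimension forces $A=k$ or $A=k[x]$, and these are AS-Gorenstein too.

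Assume (a), and let $U$ and $\mu$ be as in Section 4, so that $\hdet(\mu)=1$. We adapt the argument of~\cite{vdb2}. The minimal bimodule resolution $K$ of $A$ has terms $A\otimes\Tor_i^A(k,k)\otimes A$, which are finitely generated. So with $K^{\vee}=\mathrm{Hom}_{A^e}(K,A^e)$, we have $HH^i(A,M)=H^i(K^{\vee}\otimes_{A^e}M)$ for any bimodule $M$, graded or not. The complex $K^{\vee}$ is homotopy equivalent to $L$. If $K'$ is a free bimodule resolution of $U$, Proposition~\ref{U} provides a quasi-isomorphism $K'[-D]\to K^{\vee}$. It induces natural maps
\begin{equation}\label{map}
HH_{D-i}(A,\,{}_{\mu}M)\cong\Tor^{A^e}_{D-i}(U,M)\longrightarrow HH^i(A,M).
\end{equation}
They are bijective if $M$ is flat over $A^e$. Since $K'$ and $K^{\vee}$ have free terms, these maps are compatible with the long exact sequences in $M$. By the five lemma and induction, they are bijective whenever $M$ has finite flat dimension.

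If the global dimension is finite, $K$ has finite length, and $K\otimes_AM\otimes_AK$ is a free resolution of finite length of any bimodule $M$. Conversely, if (\ref{dual}) holds for $M=k$, then $\mathrm{Ext}^i_A(k,k)=0$ for $i>D$, and the global dimension is finite.

It remains to compute $\nu$. Suppose that the global dimension is finite. The algebra $E(A)$ is then Frobenius (\cite{lpwz}, Corollary D). Its pairing $(f,g)$ is the component of the Yoneda product in the line $E(A)_D$, and $\nu$ is defined by $(f,g)=(g,\nu(f))$, as in~\cite{bm}. The proof below is a chain-level form of the twisted cyclicity known for $N$-Koszul algebras~\cite{dv}.

\begin{Po}
For $f\in E(A)_i$, one has $\nu(f)=(-1)^{i(D+1)}\mu^*(f)$.
\end{Po}
\begin{proof}
We may assume $1\leq i\leq D$. Define operators on $A_+^{\otimes(r+1)}$ by
\begin{align*}
\delta_j(a_0\otimes\cdots\otimes a_r)&=(-1)^ja_0\otimes\cdots\otimes a_ja_{j+1}\otimes\cdots\otimes a_r\quad(0\leq j<r),\\
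\tau(a_0\otimes\cdots\otimes a_r)&=(-1)^r\mu(a_r)\otimes a_0\otimes\cdots\otimes a_{r-1}.
\end{align*}
Put $\delta_r=\delta_0\tau$, $b'_j=\delta_0+\cdots+\delta_{j-1}$, $b'=b'_r$ and $b=b'+\delta_r$. The differential $b'$ computes $\Tor^A(k,k)$, its dual computes $E(A)$, and $\mu^*(f)=f\circ\mu^{\otimes i}$ on cocycles.

The augmentation sends $1\in HH^0(A,A)$ to a generator of $HH^0(A,k)$. By naturality of (\ref{map}), the map $HH_D(A,{}_{\mu}A)\to\Tor_D^A(k,k)$ is onto. So the normalized Hochschild complex of ${}_{\mu}A$ has a cycle $1\otimes w+y$, with $w\in A_+^{\otimes D}$ and $y\in A_+^{\otimes(D+1)}$, such that $w$ represents a generator of $\Tor_D^A(k,k)$. The cycle condition reads
$$b'w=0,\qquad(1-\tau)w=-by .$$
On $A_+^{\otimes(D+1)}$ one has $\tau\delta_j=\delta_{j+1}\tau$ for $0\leq j<D$. By induction on $j$, it follows that $\tau^jb=(b'-b'_j)\tau^j+b'_{j+1}\tau^{j+1}$ for $0\leq j<D$. Summing over $j<i$, we get
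$$(1-\tau^i)w=-b'(1+\tau+\cdots+\tau^{i-1})y-b'_i\tau^iy .$$
Let $f$ and $g$ be cocycles of degrees $i$ and $D-i$. The linear form $f\otimes g$ vanishes on the images of $b'$ and of $b'_i$. Hence
$$(f\otimes g)(w)=(f\otimes g)(\tau^iw)=(-1)^{i(D-1)}\,(g\otimes\mu^*f)(w).$$
Now $(f,g)$ equals $(f\otimes g)(w)$ up to the sign $(-1)^{i(D-i)}$, which is unchanged when the two degrees are exchanged. The formula follows.
\end{proof}

This completes the proof of Theorem~\ref{T3}. In particular, if $A$ is generated in degree one and has finite global dimension, the duality is untwisted if and only if $E(A)$ is graded symmetric. For noetherian algebras this criterion is in~\cite{rrz2}.

\begin{Rk}\rm
In finite global dimension, (\ref{dual}) for $M=A\otimes k$ gives $\mathrm{Ext}^i_A(k,A)\cong\Tor^A_{D-i}(k,{}_{\mu}A)$, so the duality forces the AS-Gorenstein property. The algebras of Rogalski and Sierra~\cite{rs} therefore show that case (b) fails for $N=2$. Example~\ref{mono} shows that noetherianity cannot be weakened there to polynomial growth. By Theorem~\ref{T1}, it can be replaced by the assumption that $A$ is a domain of subexponential growth.
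\end{Rk}

\begin{Ex}\rm
In characteristic $0$, let $A'$ be the algebra on $Nq+1$ generators whose relations are the antisymmetrizers of degree $N$, with $N\geq3$ and $q\geq1$. It is $N$-Koszul and AS-Gorenstein of global dimension $2q+1$, and it contains a free algebra on two generators~\cite{bm}. So the growth hypothesis cannot be dropped from Theorem~\ref{T1}. By the K\"unneth formula, $A'\otimes k[z]/(z^2)$ satisfies (a) with $D=2q+1$. Theorem~\ref{T3} applies to this algebra, which has relations in two different degrees, is not noetherian, and has infinite global dimension.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{an} D. J. Anick, On the homology of associative algebras, \emph{Trans. Amer. Math. Soc.} 296 (1986), 641--659.

\bibitem{as} M. Artin, W. F. Schelter, Graded algebras of global dimension 3, \emph{Adv. Math.} 66 (1987), 171--216.

\bibitem{be} R. Berger, Koszulity for nonquadratic algebras, \emph{J. Algebra} 239 (2001), 705--734.

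\bibitem{bm} R. Berger, N. Marconnet, Koszul and Gorenstein properties for homogeneous algebras, \emph{Algebr. Represent. Theory} 9 (2006), 67--97.

\bibitem{cdt} F. Calegari, V. Dimitrov, Y. Tang, The unbounded denominators conjecture, \emph{J. Amer. Math. Soc.} 38 (2025).

\bibitem{cf} R. E. Curto, L. A. Fialkow, Solution of the truncated complex moment problem for flat data, \emph{Mem. Amer. Math. Soc.} 119 (1996).

\bibitem{dv} M. Dubois-Violette, Multilinear forms and graded algebras, \emph{J. Algebra} 317 (2007), 198--225.

\bibitem{gk} J. Goodman, U. Kr\"ahmer, Untwisting a twisted Calabi-Yau algebra, \emph{J. Algebra} 406 (2014), 272--289.

\bibitem{jz} P. J{\o}rgensen, J. J. Zhang, Gourmet's guide to Gorensteinness, \emph{Adv. Math.} 151 (2000), 313--345.

\bibitem{ka} A. Kabbaj, Where are the $N$-Koszul algebras of finite global dimension?, arXiv:2404.10125.

\bibitem{kmp} E. Kirkman, I. M. Musson, D. S. Passman, Noetherian down-up algebras, \emph{Proc. Amer. Math. Soc.} 127 (1999), 3161--3167.

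\bibitem{krs} D. Kraus, O. Roth, T. Sugawa, Metrics with conical singularities on the sphere and sharp extensions of the theorems of Landau and Schottky, arXiv:0911.0758.

\bibitem{kl} G. R. Krause, T. H. Lenagan, \emph{Growth of algebras and Gelfand-Kirillov dimension}, revised edition, Amer. Math. Soc., 2000.

\bibitem{lpwz} D.-M. Lu, J. H. Palmieri, Q.-S. Wu, J. J. Zhang, Koszul equivalences in $A_\infty$ settings, \emph{New York J. Math.} 14 (2008), 325--378.

\bibitem{ms} I. Mori, S. P. Smith, $m$-Koszul Artin-Schelter regular algebras, \emph{J. Algebra} 446 (2016), 373--399.

\bibitem{na} S. Nakamura, $N$-Koszul algebras of finite global dimension for $N\geq3$, arXiv:2608.20567.

\bibitem{ne} Z. Nehari, \emph{Conformal mapping}, McGraw-Hill, 1952.

\bibitem{rr} M. Reyes, D. Rogalski, Graded twisted Calabi-Yau algebras are generalized Artin-Schelter regular, \emph{Nagoya Math. J.} 245 (2022), 100--153.

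\bibitem{rrz1} M. Reyes, D. Rogalski, J. J. Zhang, Skew Calabi-Yau algebras and homological identities, \emph{Adv. Math.} 264 (2014), 308--354.

\bibitem{rrz2} M. Reyes, D. Rogalski, J. J. Zhang, Skew Calabi-Yau triangulated categories and Frobenius Ext-algebras, \emph{Trans. Amer. Math. Soc.} 369 (2017), 309--340.

\bibitem{rs} D. Rogalski, S. J. Sierra, Some projective surfaces of GK-dimension 4, \emph{Compos. Math.} 148 (2012), 1195--1237.

\bibitem{sz1} D. R. Stephenson, J. J. Zhang, Growth of graded noetherian rings, \emph{Proc. Amer. Math. Soc.} 125 (1997), 1593--1605.

\bibitem{sz2} D. R. Stephenson, J. J. Zhang, Noetherian connected graded algebras of global dimension 3, \emph{J. Algebra} 230 (2000), 474--495.

\bibitem{vdb1} M. Van den Bergh, Existence theorems for dualizing complexes over non-commutative graded and filtered rings, \emph{J. Algebra} 195 (1997), 662--679.

\bibitem{vdb2} M. Van den Bergh, A relation between Hochschild homology and cohomology for Gorenstein rings, \emph{Proc. Amer. Math. Soc.} 126 (1998), 1345--1348; erratum, 130 (2002), 2809--2810.

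\bibitem{yz} A. Yekutieli, J. J. Zhang, Homological transcendence degree, \emph{Proc. London Math. Soc.} 93 (2006), 105--137.

\end{thebibliography}

\end{document}
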